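\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\newtheorem{ex}[thm]{\textbf{Example}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\clif}{clif}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\tr}{tr}

\title{Cohomological invariants of Jordan algebras in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacDonald found all mod 2 cohomological invariants of central simple
Jordan algebras of odd degree $n\geq3$ in characteristic not 2. We
settle the remaining characteristic, and there we also weaken ``$n$
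odd'' to ``$n$ not divisible by 8'' for unitary and symplectic type.
Over any field of characteristic 2 this gives all the mod 2 invariants
of $F_4$ and, for $8\nmid n$, of $\Z/2\Z\ltimes\mathbf{PGL}_n$,
$\mathbf{PGSp}_{2n}$ and $\mathbf{PGO}_{2n}$. For general even $n$ we
reduce the problem to powers of 2, and construct all but at most
$\log_2 n$ of the candidate invariants.
\end{abstract}

\section{Introduction}

A composition algebra $C$ of dimension $2^r$ and a diagonal form
$h=\la\gamma_1,\dots,\gamma_n\ra$ define a Jordan algebra $J(C,h)$ of
hermitian matrices, provided that $n=3$ if $r=3$. Such algebras are
called reduced. Multiplying the class $e_r(C)$ of the norm form of $C$
by a Stiefel--Whitney class of $h$ gives a class
\[ v_i=e_r(C)\,w_i(h) \]
of degree $r+i$. For $n\geq3$ odd and characteristic not 2, MacDonald
\cite{Ma08} proved that $v_0,v_2,\dots,v_{n-1}$ extend to all forms of
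the split algebra, and that they generate the mod 2 cohomological
invariants modulo constants. (He writes $v_i$ for our $v_{2i}$. The
cases $r=0,3$ are in \cite{GMS03}.) Our aim is to remove the
restriction on the characteristic and, in characteristic 2, most of the
restriction on the degree.

For $r\leq2$ let $G^r_n$ be the automorphism group scheme of $M_n(C)$
with its conjugate transpose involution, where $C$ is split. Let
$G^3_3=F_4$. In characteristic 2 there are two kinds of mod 2
cohomology: the ring $K^*$ of Milnor $K$-theory mod 2, and Kato's
groups $H^*$, which form a $K^*$-module. For $r\geq1$ the group $G^r_n$
is smooth, so its $K^*$-valued invariants are constant \cite{To22}. We
will show (Thm.\ \ref{Main}, Cor.\ \ref{PGO}) that if $8\nmid n$, its
normalized $H^*$-valued invariants over a field $k_0$ form a free
$K^*(k_0)$-module, with a basis in the following degrees.

\begin{center}
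\begin{tabular}{c|c|c|c}
$r$ & Group & $n$ & Degrees of a basis\\ \hline
1 & $\Z/2\Z\ltimes\mathbf{PGL}_n$ & odd & $1,3,5,\dots,n$\\
  & & $2,4,6 \bmod 8$ & $1$ and $2,4,\dots,n$\\ \hline
2 & $\mathbf{PGSp}_{2n}$ & odd & $2,4,\dots,n+1$\\
  & & $2\bmod 4$ & $2$ and $5,7,\dots,n+1$\\
  & & $4\bmod 8$ & $2$ and $3,5,\dots,n+1$\\ \hline
3 & $F_4$ & $3$ & $3,5$\\ \hline
  & $\mathbf{PGO}_{2n}$ & $8\nmid n$ & $1$ and those of $\mathbf{PGSp}_{2n}$
\end{tabular}
\end{center}

For $r=0$ and $n$ odd the group scheme is not smooth, and the even
Stiefel--Whitney classes are a basis. So MacDonald's list is valid in
every characteristic.

When $8\mid n$ our answer is incomplete. The candidates are $v_0$ and
the $v_i$ with $i$ odd. We construct all of them except those with
$i+1=2^j$, $j\geq3$ and $2^j\mid n$ (Thm.\ \ref{Exist}). We also show
that an invariant which vanishes on reduced algebras does not depend on
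the involution, but we do not know whether it must be zero.

The closest earlier classification in characteristic 2 is Totaro's
\cite{To22}, for orthogonal and symmetric groups, where no generators
occur above degree 2 for $\mathbf{O}_{2n}$ or $\mathbf{SO}_{2n+1}$.
Several individual invariants in the table are known. Those of $F_4$ are
due in this characteristic to Petersson and Racine \cite{PR95}. For
degree 3 see \cite{GPT09}, \cite{Me16}, \cite{BGT20} and \cite{QT26}.
For $n=4$, Tignol \cite{Ti24} constructed Pfister forms whose classes
are $v_1$ and $v_3$. We use the theorems of Totaro and Tignol. In
characteristic not 2, Garrel \cite{Gar23} has studied a similar
extension problem for orthogonal involutions of index 2.

The difficulty in characteristic 2 is that $H^*$ is not homotopy
invariant and does not always have residues. The difficulty in even
degree is that an algebra need not become reduced over an extension of
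odd degree. We work with classes killed by a separable extension of the
constants, which do have residues, and we place these classes on affine
spaces in such a way that the residues can be computed on reduced
algebras. The last section gives an application to essential dimension.

\section{Preliminaries}

We fix a field $k_0$ of characteristic 2. The letters $k$ and $E$ denote
extensions of $k_0$, and $k_s$ is a separable closure of $k$.

Let $K^m(k)=K^M_m(k)/2$, and write $(b)$ for the class of
$b\in k^\times$. Note that $(b)^2=0$. Let
$H^{m+1}(k)=H^1(k,K^m(k_s))$. We use the following facts
(\cite{Ka82}, \cite{BK86}; see \cite[\S1]{To22}). The group $K^m(k)$
is the group of Galois invariants of $K^m(k_s)$. The group $H^{m+1}(k)$
is a quotient of $\Omega^m_k/d\Omega_k^{m-1}$, in which
$a\,\frac{db_1}{b_1}\wedge\dots\wedge\frac{db_m}{b_m}$ maps to the
symbol $[a](b_1)\cdots(b_m)$. The group $H^1(k)$ classifies quadratic
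\'etale algebras, and $H^2(k)$ is the 2-torsion of the Brauer group,
with $[a](b)$ the class of the quaternion algebra $[a,b)$. Finally there
are homomorphisms $e_r\colon I^r_q(k)\to H^r(k)$ which send $r$-fold
quadratic Pfister forms to the corresponding symbols and classify these
forms. We put $e_r(C)=e_r(n_C)$, where $n_C$ is the norm form.

Invariants take values in $H^*$ unless we say otherwise. We write
$\Inv(G)$ for the $K^*(k_0)$-module of \emph{normalized} invariants,
those which vanish on the trivial torsor. Every invariant is the sum of
a constant and a normalized one.

\subsection{Algebras with involution}

Let $r\in\{1,2\}$. Here we allow any $n\geq1$. A $G^r_n$-torsor over $k$
is an algebra $(A,\sigma)$ of degree $n$ with unitary involution, or of
degree $2n$ with symplectic involution \cite[\S29]{KMRT}. Its
(quadratic) Jordan algebra is $J=\{x+\sigma(x):x\in A\}$, and we also
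use the letter $J$ for the torsor. Each $x\in J$ has a characteristic
polynomial $\chi_x\in k[X]$ of degree $n$, with constant term $N(x)$.
Over $k_s$ we can identify $J$ with the space of $n\times n$ matrices,
or of alternating $2n\times2n$ matrices, and $N$ with the determinant or
the Pfaffian. The \emph{rank} of $x$ is the rank of the matrix, divided
by 2 in the second case. The hypersurface $D=\{N=0\}$ of the affine
space $J$ is geometrically integral. For $n\geq2$ its open subset
$D^\circ$ of elements of rank $n-1$ is smooth, and $D\setminus D^\circ$
has codimension at least 4 in $J$. Put $J^\times=J\setminus D$.

If $u\in J$ has rank $j>0$, then $(ux,uy)\mapsto\sigma(x)uy$ is a
nondegenerate hermitian form on $uA$. Its adjoint involution on
$\mathrm{End}_A(uA)$ is a $G^r_j$-torsor, which we call $J_u$. For an
idempotent $e$ we have $J_e=(eAe,\sigma)$. For $u\in J^\times$ we have
$J_u=(A,\sigma_u)$, where $\sigma_u(x)=u\sigma(x)u^{-1}$, and all
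$k$-linear involutions on $A$ of the given type arise in this way
\cite[2.7, 2.18]{KMRT}.

The torsor $J$ is \emph{reduced} if $A\cong M_n(C)$ for a composition
algebra $C$ of dimension $2^r$. Then $\sigma$ is adjoint to a hermitian
form $h=\la\gamma_1,\dots,\gamma_n\ra$ over $C$ with
$\gamma_i\in k^\times$, unique up to similarity \cite[4.2]{KMRT}, and we
write $J=J(C,h)$. If $C$ is split then so is $J$. If $J$ has an element
of rank $1$ or $n-1$, then it is reduced. Since idempotents lift, a
torsor over a henselian discrete valuation ring is reduced as soon as it
is reduced over the residue field.

The $F_4$-torsors are the Albert algebras. Those which have an
idempotent of rank 1 are of the form $J(C,h)$ with $C$ an octonion
algebra, and they are split if $C$ is \cite{GPR24}.

\begin{lem}\label{Odd}
Let $r\geq1$, and let $d$ be the largest power of $2$ dividing $n$. Every
$G^r_n$-torsor acquires an idempotent of rank $d$ over an extension of
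odd degree. If $n$ is odd, it becomes reduced there.
\end{lem}

\begin{proof}
Over a finite field $J$ is reduced. Otherwise choose $x\in J$ with
$\chi_x$ separable. The number of idempotents of rank $d$ in $k_s[x]$ is
$\binom nd$, which is odd, so one of the Galois orbits has odd length.
\end{proof}

The next lemma is standard; compare \cite[\S7]{Ga09}.

\begin{lem}\label{Descent}
Suppose that a class of $G$-torsors is stable under field extension, and
that every $G$-torsor enters it after an extension of odd degree. Then
an invariant $\alpha$ of this class extends uniquely to an invariant
of $G$.
\end{lem}

\begin{proof}
Restriction along an extension of odd degree is injective, which gives
uniqueness. Put $\alpha(T)=\cores_{L/k}\alpha(T_L)$, where $[L:k]$ is odd
and $T_L$ is in the class. If $T_E$ is in the class and
$L\otimes_kE=\prod E_j$, then
$\alpha(T)_E=\sum[E_j:E]\,\alpha(T_E)=\alpha(T_E)$. By the same
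injectivity, $\alpha(T)$ is independent of $L$ and natural in $k$.
\end{proof}

\subsection{Tame classes}

Fix $k$. For an extension $E/k$, call a class in $H^*(E)$ \emph{tame}
(over $k$) if it vanishes on $E\otimes_kk'$ for some finite Galois
extension $k'/k$. Let $M(E)$ be the group of tame classes, so that
$M(k)=H^*(k)$. Residues of such classes go back to Kato and Izhboldin
(see \cite[\S2]{To22}). The following form is convenient for us.

\begin{lem}
$M$ is a cycle module over $k$ in the sense of \cite{Ro96}.
\end{lem}

\begin{proof}
Let $\Gamma=\mathrm{Gal}(k'/k)$. By Shapiro's lemma and the
inflation--restriction sequence, the classes vanishing on $E\otimes k'$
form the group $H^1(\Gamma,K^*(E\otimes k'))$. Now
$E\mapsto K^*(E\otimes k')$ is a cycle module on which $\Gamma$ acts. The
axioms are preserved by $H^1(\Gamma,-)$, since this functor is additive
and commutes with direct sums. They are also preserved by the direct
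limit over $k'$.
\end{proof}

The residues come from Milnor $K$-theory, so they can be computed after
henselization or completion. For a smooth integral $k$-variety $X$, let
$A^0(X)\subset M(k(X))$ be the group of classes whose residues along all
prime divisors vanish. By \cite[\S12]{Ro96} such classes can be pulled
back along morphisms of smooth varieties. In particular $\xi\in A^0(X)$
has a value $\xi(x)\in H^*(E)$ at each $x\in X(E)$, computed by
successive specialization along local parameters. Homotopy invariance
\cite[8.6]{Ro96} and localization give
\begin{equation}\label{Homotopy}
A^0(\mathbb{A}^m)=H^*(k),\qquad A^1(\mathbb{A}^m,M)=0,\qquad
A^0(\mathbb{G}_m^m)=\bigoplus_{S\subset\{1,\dots,m\}}H^*(k)\prod_{j\in S}(t_j).
\end{equation}

The proof of the next lemma adapts the argument that balanced classes
are unramified \cite{BM13}.

\begin{lem}\label{Family}
Let $\alpha$ be an invariant of a smooth affine group $G$, and let $T$ be
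a $G$-torsor over a smooth integral $k$-variety $X$. If
$\alpha(T_{k(X)})$ is tame, then it lies in $A^0(X)$, and its value at
any $x\in X(E)$ is $\alpha(T_x)$. In particular, if $X$ is an affine
space then $\alpha(T_x)$ does not depend on $x$.
\end{lem}

\begin{proof}
The scheme $I=\mathrm{Isom}(p_1^*T,p_2^*T)$ is smooth over $X\times X$.
Let $y\in X$ be a point of codimension 1, with residue field $\kappa$.
The fibre of $p_1\colon I\to X$ at $y$ is smooth over $\kappa$, and the
identity of $T_y$ is a rational point of it. Let $z$ be the generic point
of the component containing this point. Then $z$ has codimension 1 in
$I$, and $p_2(z)$ is the generic point of $X$. The two pullbacks of our
class to $I$ agree, so its residue at $y$ vanishes over $\kappa(z)$. But
$M(\kappa)\to M(\kappa(z))$ is injective, by specialization at the
rational point. So the residue is zero.

To find the value at $x$ we may assume $E=k$. By Hensel's lemma $T$ is
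isomorphic to the constant torsor $T_x$ over the completed local ring at
$x$. So the class specializes to $\alpha(T_x)$.
\end{proof}

\subsection{Invariants of quadratic and bilinear forms}

\begin{thm}[Totaro \cite{To22}]\label{Totaro}
The $K^*(k_0)$-modules $\Inv(\Z/2\Z)$, $\Inv(\mathbf{O}_{2n})$ and
$\Inv(\mathbf{SO}_{2n+1})$, for $n\geq1$, are free. Their bases are
respectively $\{[a]\}$, $\{\disc,\clif\}$ and $\{\clif\}$, where $\disc$
and $\clif$ are the Arf and Clifford invariants. Every invariant of
$\mu_2^n$ with values in $H^*$ (resp.\ $K^*$) is uniquely of the form
$\sum_Sc_S\prod_{j\in S}(\gamma_j)$, with $c_S$ in $H^*(k_0)$ (resp.\
$K^*(k_0)$).
\end{thm}

The statement about $K^*$ is due to Vial, as explained in \cite{To22}.

The formula $w(\la\gamma_1,\dots,\gamma_n\ra)=\prod_j(1+(\gamma_j))$
defines the total Stiefel--Whitney class $w=\sum w_i\in K^*(k)$ of a
symmetric bilinear form \cite[\S5]{EKM}. Since $(\gamma)^2=0$, it depends
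only on the Witt class, we have $w(h)^2=1$, and
\begin{equation}\label{Scale}
w_i(th)=w_i(h)+(n-i+1)\,(t)\,w_{i-1}(h).
\end{equation}
Thus $w_i$ is unchanged by scaling when $i$ belongs to
\[
I_n=\begin{cases}\{0,2,4,\dots,n-1\}&\text{for $n$ odd,}\\
\{0\}\cup\{1,3,\dots,n-1\}&\text{for $n$ even.}\end{cases}
\]
In characteristic not 2 the following lemma is in \cite{Ma08}, where it
rests on \cite{WS77}.

\begin{lem}\label{ew}
If $\phi$ is an $r$-fold quadratic Pfister form, then $e_r(\phi)w(h)$
depends only on $\phi$ and the Witt class of $h\otimes\phi$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is anisotropic. It suffices to show that
$e_r(\phi)w(h)=e_r(\phi)$ when $h\otimes\phi$ is hyperbolic and $h$ is
diagonal. If $\dim h>0$, there is a nontrivial relation
$\sum\gamma_j\phi(x_j)=0$. Multiply $\gamma_j$ by $\phi(x_j)$ whenever
$x_j\neq0$. This changes neither $h\otimes\phi$ nor $e_r(\phi)w(h)$,
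because $\phi$ is round and $(\phi(x_j))e_r(\phi)=0$. The new form $h$ is
isotropic, hence Witt equivalent to a shorter diagonal form. We conclude
by induction.
\end{proof}

\section{An upper bound from reduced algebras}

From now on $r\geq1$, except in Thm.\ \ref{Main}(b). In this section we
find what an invariant can be on reduced algebras, and what follows if it
vanishes on them.

\begin{prop}\label{Upper}
For each $\alpha\in\Inv(G^r_n)$ there are unique $\lambda_i\in K^*(k_0)$,
$i\in I_n$, such that
\[ \alpha(J(C,h))=\sum_{i\in I_n}\lambda_i\,e_r(C)\,w_i(h) \]
for all $C$ and $h$ over all $k$.
\end{prop}

We call the $\lambda_i$ the \emph{coefficients} of $\alpha$.

\begin{proof}
Fix $k$ and a quadratic \'etale $k$-algebra with class $[a]$. Doubling it
with parameters $b_1,\dots,b_{r-1}$ gives a composition algebra $C$, and
every $C$ arises in this way. So we have a torsor $J(C,h)$ over the torus
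with coordinates $b_1,\dots,b_{r-1},\gamma_1,\dots,\gamma_n$. Its generic
fibre is split by $k_s$. By Lemma \ref{Family} and \eqref{Homotopy},
$\alpha(J(C,h))$ is a unique combination of squarefree monomials in the
$(b_j)$ and $(\gamma_j)$, with coefficients in $H^*(k)$. As $k$ and $a$
vary, each coefficient is a normalized invariant of $\Z/2\Z$, so it
equals $\lambda[a]$ for a unique $\lambda\in K^*(k_0)$.

Setting $b_j=1$ splits $J$, so only monomials containing every $(b_j)$
occur. By symmetry in the $\gamma_j$ we get
$\alpha=\sum_{i=0}^n\lambda_ie_r(C)w_i(h)$, with unique $\lambda_i$.
Finally $J(C,th)\cong J(C,h)$, so \eqref{Scale} gives $\lambda_i=0$
whenever $i>0$ and $n-i$ is even.
\end{proof}

\begin{prop}\label{Kernel}
Let $r\in\{1,2\}$ and $n\geq2$. If $\alpha\in\Inv(G^r_n)$ vanishes on
reduced algebras, then $\alpha(A,\sigma)$ does not depend on $\sigma$.
\end{prop}

\begin{proof}
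For generic $u$ the class $\alpha(J_u)$ is tame, so it lies in
$A^0(J^\times)$. The generic point of $D$ has rank $n-1$. So $A$ is
reduced over the completion of $k(J)$ along $D$, and the class vanishes
there. Hence it lies in $A^0(J)=H^*(k)$, and all its values are equal.
\end{proof}

\section{Construction of the invariants}

We say that $v_i$ \emph{exists} for $G^r_n$ if some invariant takes the
value $e_r(C)w_i(h)$ on every $J(C,h)$. We first check that this formula
makes sense.

\begin{lem}\label{Reduced}
For $i\in I_n$, the class $e_r(C)w_i(h)$ depends only on the isomorphism
class of $J(C,h)$.
\end{lem}

\begin{proof}
By Lemma \ref{ew} and \eqref{Scale}, it is enough to recover $n_C$, and
$h\otimes n_C$ up to similarity. For $r\leq2$ the algebra $A$ determines
$C$, and $h\otimes n_C$ is the quadratic form $x\mapsto h(x,x)$. For
$r=3$, scale $h$ to have determinant 1. The second coefficient of
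$\chi_x$, restricted to elements of trace zero, is the quadratic form
$[1,1]\perp h\otimes n_C$, where $[1,1]=X^2+XY+Y^2$. This determines
$h\otimes n_C$, and hence also $e_3(h\otimes n_C)=e_3(C)$ and $n_C$.
\end{proof}

\begin{prop}\label{OddCase}
If $n$ is odd, then the $v_i$ with $i\in I_n$ exist and form a basis of
$\Inv(G^r_n)$.
\end{prop}

\begin{proof}
By Lemmas \ref{Odd} and \ref{Descent}, invariants of $G^r_n$ are the same
as invariants of reduced algebras. Apply Prop.\ \ref{Upper} and Lemma
\ref{Reduced}.
\end{proof}

For the rest of this section $n$ is even and $r\in\{1,2\}$. The invariant
$v_0$ always exists: it is the class of the centre of $A$ if $r=1$, and
the Brauer class of $A$ if $r=2$.

\begin{ex}\label{Two}
Let $n=2$. If $r=1$, then $(A,\sigma)\cong(Q,-)\otimes(Z,-)$, where $Z$ is
the centre and $Q$ is a unique quaternion $k$-algebra \cite[2.22]{KMRT}.
For $J(Z,\la\gamma_1,\gamma_2\ra)$ we have
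$[Q]=e_1(Z)(\gamma_1\gamma_2)$, so $v_1=[Q]$ exists. If $r=2$, then
$G^2_2\cong\mathbf{SO}_5$, and $A$ is the even Clifford algebra
\cite[\S15.C]{KMRT}. By Thm.\ \ref{Totaro}, $\Inv(G^2_2)$ is free on
$v_0$.
\end{ex}

\begin{ex}\label{Four}
Let $n=4$, and let $S_J$ be the quadratic form given by the second
coefficient of $\chi_x$. Tignol \cite{Ti24} proves that there are unique
Pfister forms $\pi$ and $\pi'$, respectively $(r+1)$-fold and
$(r+3)$-fold, such that $S_J=[1,1]+\pi+\pi'$ in the Witt group. For
$J(C,\la1,a,b,c\ra)$ we have
\[
S_J-[1,1]=\la a,b,c,ab,ac,bc\ra\, n_C
=\la1,abc\ra\, n_C+\la1,a\ra\la1,b\ra\la1,c\ra\, n_C.
\]
So $v_1=e_{r+1}(\pi)$ and $v_3=e_{r+3}(\pi')$ exist.
\end{ex}

We have two ways of passing to larger degrees. The first prescribes the
residue of $\alpha(J_u)$ along $D$. For $v_1$ it gives the difference
$\alpha(J_u)-\alpha(J)=v_0(J)(N(u))$, which for $r=2$ is the relative
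discriminant of \cite{BMT03}. The idea of fixing the constant by means of
hyperbolic involutions appears in \cite{GPT09}.

Write $n=dl$, with $d$ a power of 2 and $l$ odd. For a $G^r_d$-torsor
$J_0=(A_0,\sigma_0)$, let $M_l(J_0)$ be $M_l(A_0)$ with the involution
adjoint to the sum of $\la1\ra$ and $(l-1)/2$ hyperbolic planes over
$(A_0,\sigma_0)$. Adding hyperbolic planes does not change $e_r(C)w(h)$.
So the coefficients of $J_0\mapsto\alpha(M_l(J_0))$ are the coefficients
$\lambda_i$ of $\alpha$ with $i\in I_d$.

\begin{prop}\label{Extend}
Let $\beta\in\Inv(G^r_d)$ have coefficients $\lambda_i$, $i\in I_d$, and
choose any $\lambda_i\in K^*(k_0)$ for $i\in I_n\setminus I_d$. There is a
unique $\alpha\in\Inv(G^r_n)$ which has the coefficients $\lambda_i$ and
satisfies $\alpha(M_l(J_0))=\beta(J_0)$ for all $J_0$.
\end{prop}

\begin{proof}
By Lemmas \ref{Odd} and \ref{Descent} we need only consider torsors $J$
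with an idempotent of rank $d$. For these $A\cong M_l(A_0)$, so some
$J_u$ has the form $M_l(J_0)$. Uniqueness now follows from Prop.\
\ref{Kernel}. For existence we may subtract $\lambda_0v_0$ and assume
$\lambda_0=0$. Let $\alpha_{\rm red}=\sum\lambda_ie_r(C)w_i(h)$. This is
an invariant of reduced algebras, and
\begin{equation}\label{Agree}
\alpha_{\rm red}(M_l(J_0))=\beta(J_0)\quad\text{if $J_0$ is reduced.}
\end{equation}

\textit{Step 1: a class on $J^\times$.} The $J_u$ with $u\in D^\circ$ form
a $G^r_{n-1}$-torsor over $D^\circ$, whose generic fibre is split by
$k_s$. As $n-1$ is odd, Prop.\ \ref{OddCase} and Lemma \ref{Family} give a
class
\[ \rho=\sum_{i\text{ odd}}\lambda_i\,v_{i-1}(J_u)\in A^0(D^\circ). \]
Every point of codimension 1 in $D$ lies in $D^\circ$, so $\rho$ is a
cycle of codimension 1 in the cycle complex of $J$. By \eqref{Homotopy}
there is $\xi\in A^0(J^\times)$ with residue $\rho$ along $D$, and it is
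unique up to a constant in $H^*(k)$.

We claim that if $J_E$ is reduced, then
\begin{equation}\label{Const}
\xi(u)-\alpha_{\rm red}(J_u)\ \text{ does not depend on }u\in J^\times(E).
\end{equation}
Indeed, over $E$ we can view $J$ as a space of hermitian forms over a
fixed $C$. Lemma \ref{Family}, applied to the isometry group of such a
form, gives $\alpha_{\rm red}(J_u)\in A^0(J^\times_E)$. Over the local ring
at the generic point of $D_E$, the generic form diagonalizes as
$\la\varpi,\gamma_2,\dots,\gamma_n\ra$, where $\varpi$ is a uniformizer
and the $\gamma_j$ are units. So the residue of $e_r(C)w_i$ is
$e_r(C)w_{i-1}(\la\bar\gamma_2,\dots,\bar\gamma_n\ra)$, which is
$v_{i-1}(J_u)$ at the generic point of $D_E$. Thus the two terms in
\eqref{Const} have the same residue, and the claim follows from
\eqref{Homotopy}.

\textit{Step 2: standard pairs.} A \emph{standard pair} over $E$ consists
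of $u\in J^\times(E)$ and an idempotent $e$ of rank $d$ in $J_u$ such that
$\sigma_u$ is hyperbolic on $(1-e)A_E(1-e)$. Then
$J_u\cong M_l(eA_Ee,\sigma_u)$. We will show that there is $c\in H^*(k)$
such that
\begin{equation}\label{Norm}
\xi(u)-\beta(eA_Ee,\sigma_u)=c_E
\end{equation}
for every standard pair over every $E$.

There is a standard pair $(u_0,e)$ over $k$. Replacing $\sigma$ by
$\sigma_{u_0}$ and $u$ by $uu_0^{-1}$ preserves all the $J_u$, so we may
assume $u_0=1$. Let $Y=A^\times\times(eJe)^\times$, an open subset of the
affine $k$-space $A\times eJe$. A point $(g,a)$ of $Y$ gives a standard
pair
\[ u(g,a)=g(a+1-e)\sigma(g),\qquad geg^{-1}, \]
whose torsor of degree $d$ is $(eAe,\sigma_a)$.

Every standard pair $(u,e')$ over $E$ has this form. To see this, note
that $e'$ is conjugate to $e$, so we may assume $e'=e$. Then $u$ commutes
with $e$, so $u=a+b$ with $a\in eJ_Ee$ and $b\in(1-e)J_E(1-e)$. The forms
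$\la b^{-1}\ra$ and $\la1\ra$ over $((1-e)A_E(1-e),\sigma)$ are hyperbolic,
hence isometric. So $b=y\sigma(y)$ for a unit $y$ of this algebra, and we
take $g=e+y$.

\textit{Step 3: proof of \eqref{Norm}.} Put $c=\xi(1)-\beta(eAe,\sigma)$
and
\[ \zeta=\xi(u(g,a))-\beta(eAe,\sigma_a)-c\in A^0(Y). \]
The complement of $Y$ consists of divisors where $g$ or $a$ is not
invertible. At the generic point of such a divisor, $g$ or $a$ has corank
1 (for $g$ and $r=1$, in one of the two factors of $A$). So $A$ is reduced
over the residue field, and hence over the completion of $k(Y)$. By
\eqref{Agree} and \eqref{Const}, $\zeta$ vanishes over that completion. So
$\zeta$ has no residues on $A\times eJe$ and is constant. Its value at
$(1,e)$ is zero, which proves \eqref{Norm}.

\textit{Step 4: definition of $\alpha$.} Choose the constant in $\xi$ so
that $c=0$, and put $\alpha(J)=\xi(1)$. The residue $\rho$ and the
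condition \eqref{Norm} with $c=0$ determine $\xi$ without any choices, and
they are preserved by isomorphisms and field extensions. So $\alpha$ is an
invariant. If $J=M_l(J_0)$, then $u=1$ belongs to a standard pair and
$\alpha(J)=\beta(J_0)$. If $J$ is reduced, then the difference in
\eqref{Const} vanishes at a standard pair by \eqref{Agree}, so
$\alpha(J)=\alpha_{\rm red}(J)$.
\end{proof}

The second construction is a sum over Peirce subalgebras.

\begin{prop}\label{Transfer}
Let $i<s\leq n$, with $i$ odd and $s,n$ even. If $v_i$ exists for $G^r_s$
and $\binom{n-i}{s-i}$ is odd, then $v_i$ exists for $G^r_n$.
\end{prop}

\begin{proof}
Let $x\in J_E$ have separable characteristic polynomial. A set $S$ of $s$
roots of $\chi_x$ gives an idempotent $e_S$ of rank $s$, defined over the
fixed field $E_S$ of the stabilizer of $S$. Put
\[ \zeta(x)=\sum_S\cores_{E_S/E}\,v_i(J_{e_S}), \]
with one $S$ from each Galois orbit. This commutes with field extension.

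Suppose first that $J_E=J(C,h)$, and let $L=E[x]$. The module underlying
$h$ is free of rank 1 over $C\otimes L$, and $x$ is self-adjoint. So $h$ is
induced by a bilinear form $\tr_{L/E}\la\gamma\ra$ with
$\gamma\in L^\times$, and the form of $J_{e_S}$ is induced by the summand
belonging to $S$. Over $E_s$ these bilinear forms become
$\la\gamma_1,\dots,\gamma_n\ra$ and $\la\gamma_j:j\in S\ra$, where the
$\gamma_j$ are the conjugates of $\gamma$. By the projection formula,
$\zeta(x)$ is $e_r(C)$ times an element of $K^i(E)$, and this element can
be computed in $K^i(E_s)$. Each set of $i$ roots lies in
$\binom{n-i}{s-i}$ sets $S$, so
\begin{equation}\label{Sum}
\zeta(x)=e_r(C)w_i(h).
\end{equation}

Now let $J$ be arbitrary and let $x$ be the generic element. Then
$\zeta(x)\in H^*(k(J))$ is tame. We will show that it has no residues. It
then comes from a unique element of $H^*(k)$, which is natural in $J$, and
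by \eqref{Sum} this is the required invariant. The vanishing of residues
can be checked after an odd degree extension of $k$. So by Lemma \ref{Odd}
we may assume that the index of $A$ is a power of 2.

The elements of $J$ with at most $n-2$ distinct eigenvalues form a closed
cone. Over $k_s$ it meets the span of $n$ orthogonal idempotents in
codimension at least 2, so it has codimension at least 2 in $J$. Let $R$ be
the henselization of the local ring of $J$ at a point of codimension 1, and
let $E$ be its fraction field. The reduction of $\chi_x$ is then either
separable, or has one double root and $n-2$ simple roots. If $e_S$ is
defined over a finite \'etale $R$-algebra, then its term in $\zeta(x)_E$ has
zero residue, by Lemma \ref{Family} applied to a variety \'etale over $J$.
This deals with the separable case.

In the other case $\chi_x=\chi'\chi''$ over $R$, where $\chi'$ is quadratic
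and the reduction of $\chi''$ is separable and prime to that of $\chi'$. Let
$f\in R[x]$ be the idempotent of rank 2 belonging to $\chi'$. The sets $S$
containing both roots of $\chi'$, or neither, are covered by the previous
paragraph. The others consist of one root of $\chi'$ and a set $T$ of $s-1$
roots of $\chi''$.

Fix $T$. The extension $E_T/E$ is unramified. Since $e_T$ has odd rank and
the index is a power of 2, the algebra is reduced over the valuation ring of
$E_T$. So $f$ and $e_T$ cut out hermitian forms $h_f$ and $h_T$ over some
$C$, and these can be diagonalized with unit entries. As above, $h_f$ is
induced by $\tr_{L/E_T}\la\gamma\ra$, where now $L=E_T[X]/(\chi')$. The sets
$S$ belonging to $T$ contribute the corestriction from $E_T$ to $E$ of
\begin{align*}
\cores_{L/E_T}\Big(e_r(C)\big(w_i(h_T)+(\gamma)w_{i-1}(h_T)\big)\Big)
&=e_r(C)\,(N_{L/E_T}\gamma)\,w_{i-1}(h_T)\\
&=e_r(C)\,w_1(h_f)\,w_{i-1}(h_T).
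\end{align*}
Here we used Lemma \ref{ew} and the equality
$w_1(\tr\la\gamma\ra)=(N\gamma)$, which can be checked over $E_s$. The class
$e_r(C)=v_0(J)$ comes from $k$, and the other factors are sums of symbols of
units. So the residue is zero.
\end{proof}

\begin{thm}\label{Exist}
Let $r\in\{1,2\}$, let $n$ be even and let $i\in I_n$.
\begin{enumerate}
\item[(a)] If $r=2$ and $n\equiv2\bmod4$, then every invariant in
$\Inv(G^r_n)$ has coefficient $\lambda_1=0$. In particular $v_1$ does not
exist.
\item[(b)] In all other cases $v_i$ exists, except possibly when $i+1=2^j$
with $j\geq3$ and $2^j\mid n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), restrict along $J_0\mapsto M_l(J_0)$ and use Example \ref{Two}.

For (b) we may take $i$ odd. If $i>d$, apply Prop.\ \ref{Extend} with
$\beta=0$. Now let $i<d$ and put $s=i+1$. Then $\binom{n-i}{s-i}=n-i$ is odd,
so by Prop.\ \ref{Transfer} it is enough for $v_i$ to exist for $G^r_s$. If
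$s$ is not a power of 2, then $i$ exceeds the largest power of 2 dividing
$s$, and we are in the case just treated. If $s=4$, or if $s=2$ and $r=1$,
use Examples \ref{Four} and \ref{Two}. If $s=2^j\geq8$, then $s\mid n$ and we
are in the excluded case. There remains the case $i=1$, $r=2$, $4\mid n$.
Here $\binom{n-1}{3}$ is odd, and we use Prop.\ \ref{Transfer} with $s=4$
instead.
\end{proof}

\section{Completeness of the list}

It remains to show that invariants are determined by their coefficients. One
case passes through quadratic pairs $(A,\sigma,f)$ of degree $2n$, which are
the $\mathbf{PGO}_{2n}$-torsors. Here $\sigma$ is symplectic and $f$ is a
linear form on the symmetric elements with
$f(x+\sigma(x))=\mathrm{Trd}(x)$ \cite[\S5.B]{KMRT}.

\begin{prop}\label{Pairs}
For every $n\geq1$, forgetting $f$ gives
\[ \Inv(\mathbf{PGO}_{2n})=\Inv(\mathbf{PGSp}_{2n})\oplus K^*(k_0)\cdot\disc, \]
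and the second summand is free of rank 1.
\end{prop}

\begin{proof}
Let $\alpha\in\Inv(\mathbf{PGO}_{2n})$. By Thm.\ \ref{Totaro}, its value on
the pair adjoint to a quadratic form $q$ is $\lambda\disc q+\mu\clif q$, for
unique $\lambda$ and $\mu$. Since $\clif(tq)=\clif(q)+(t)\disc q$, we have
$\mu=0$. So $\alpha-\lambda\disc$ vanishes whenever $A$ is split. For fixed
$(A,\sigma)$ the possible $f$ form an affine space, on which
$\alpha-\lambda\disc$ is therefore tame. By Lemma \ref{Family} it does not
depend on $f$. The sum is direct because $\Inv(\mathbf{PGSp}_{2n})$ vanishes
on split algebras.
\end{proof}

\begin{lem}\label{Small}
Let $r\in\{1,2\}$ and $n\in\{2,4\}$. If $\alpha\in\Inv(G^r_n)$ vanishes on
reduced algebras, then $\alpha=0$.
\end{lem}

\begin{proof}
\textit{Case $r=2$, $n=2$}: This follows from Example \ref{Two}.

\textit{Case $r=1$, $n=2$}: Write $A=Q\otimes Z$ with $Q=[a,b)$. For $Z$
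split, $\alpha$ is an invariant of $\mathbf{PGL}_2\cong\mathbf{SO}_3$, so it
equals $\lambda[Q]$. For any $Z$, the invariant $\alpha-\lambda v_1$ is then
tame on the family $[ta,b)\otimes Z$ over the affine line. It vanishes at
$t=0$, hence at $t=1$. So $\alpha=\lambda v_1$, and $\lambda=0$ by Prop.\
\ref{Upper}.

\textit{Case $r=1$, $n=4$}: We have $G^1_4\cong\mathbf{PGO}_6$
\cite[\S15.D]{KMRT}. By Props.\ \ref{Pairs} and \ref{OddCase}, $\Inv(G^1_4)$
is free on three invariants of degrees $1,2,4$, all defined over
$\mathbb{F}_2$. Since $K^*(\mathbb{F}_2)=\Z/2\Z$, these are the only nonzero
homogeneous normalized invariants over $\mathbb{F}_2$. So they are
$v_0,v_1,v_3$, and Prop.\ \ref{Upper} gives $\alpha=0$.

\textit{Case $r=2$, $n=4$}: By Prop.\ \ref{Kernel}, $\alpha$ is an invariant
of 2-torsion Brauer classes of index at most 8, and it vanishes in index at
most 2. We use the following observation twice.

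\begin{quote}
$(*)$ Let $B\in\mathrm{Br}(k[t])$ be 2-torsion, of index at most 8 over
$k(t)$. If $\alpha(B)$ vanishes over $k_s(t)$, then
$\alpha(B(0))=\alpha(B(1))$.
\end{quote}

\noindent Indeed, $B$ is represented by an Azumaya algebra of degree 8,
namely a maximal order in its generic fibre. As $2B=0$, this algebra comes
from a torsor under the smooth group $\mathbf{GL}_8/\mu_2$, and Lemma
\ref{Family} applies.

By Albert's theorem \cite[\S16.A]{KMRT}, a class of index 4 has the form
$[a_1,b_1)+[a_2,b_2)$. Applying $(*)$ to $[a_1,b_1)+[ta_2,b_2)$ shows that
$\alpha$ vanishes in index 4.

Now let $A$ have index 8. We begin with a known presentation of $A$ (see the
proof of \cite[Thm.\ 4.2]{CM25}). By Rowen's theorem (\cite{Row84},
\cite{BGT18}), $A$ is split by a separable triquadratic extension, with
classes $[a_0],[a_1],[a_2]$ say. Let $E=k(\theta)$, where
$\theta^2+\theta=a_0$, and write a bar for its conjugation. Then
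$[A_E]=[a_1,x_1)+[a_2,x_2)$ for some $x_1,x_2\in E^\times$. The corestriction
of this class is zero, so $[a_1,x_1\bar x_1)=[a_2,x_2\bar x_2)$. By the chain
lemma for quaternion algebras there is $\delta\in k$ such that this class also
equals $[\delta,x_1\bar x_1)$ and $[\delta,x_2\bar x_2)$. Put $x_3=x_1x_2$ and
$(c_1,c_2,c_3)=(a_1+\delta,a_2+\delta,\delta)$. Then
\[
[A_E]=\sum_{j=1}^3[c_j,x_j),\qquad [c_j,x_j\bar x_j)=0\ \text{ over }k.
\]
As $k$ is infinite, we can solve $x_j\bar x_j=X^2+XY+c_jY^2$ with $Y\neq0$.
Dividing by $Y^2$ gives $[c_j]=[u_j^2x_j\bar x_j]$ with $u_j\in k$. So $[A_E]$
is the class of the differential form $\eta=\sum u_j^2\,\bar x_j\,dx_j$.

This form descends to $k$ modulo exact forms. For $x\in E$ we have
\[
\tr_{E/k}(\theta^2\bar x\,dx)=\theta^2\bar x\,dx+(\theta^2+1)\,x\,d\bar x
=\bar x\,dx+d(\bar\theta^2x\bar x).
\]
Put $\omega=\sum u_j^2\tr_{E/k}(\theta^2\bar x_j\,dx_j)\in\Omega^1_k$. Then
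$\omega-\eta$ is exact over $E$, and $t^2\omega-t^2\eta$ is exact over $E(t)$.
In particular $[A]-[\omega]$ is split by $E$, so it equals $[a_0,b)$ for some
$b\in k^\times$. Let
\[ B=[a_0,b)+[t^2\omega]. \]
The second term is a sum of classes $[t^2y,z)$ with $y\in k$ and
$z\in k^\times$, so $B\in\mathrm{Br}(k[t])$. Over $E(t)$ we have
$B=\sum_j[t^2u_j^2x_j\bar x_j,x_j)$, which is a sum of two quaternion classes
because $x_3=x_1x_2$. Thus $B$ has index at most 8 over $k(t)$, and at most 4
over $k_s(t)$. By $(*)$,
\[ \alpha(A)=\alpha(B(1))=\alpha(B(0))=\alpha([a_0,b))=0.\qedhere \]
\end{proof}

Putting these results together gives the main theorem.

\begin{thm}\label{Main}
Let $k_0$ be any field of characteristic $2$.
\begin{enumerate}
\item[(a)] Let $r\in\{1,2\}$ and $8\nmid n$, or let $r=n=3$. Then
$\Inv(G^r_n)$ is a free $K^*(k_0)$-module with basis
\[
\begin{array}{ll}
v_0,v_2,v_4,\dots,v_{n-1}&\text{if $n$ is odd,}\\
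v_0,v_3,v_5,\dots,v_{n-1}&\text{if $r=2$ and $n\equiv2\bmod4$,}\\
v_0,v_1,v_3,\dots,v_{n-1}&\text{otherwise.}
\end{array}
\]
Here $v_i$ has degree $r+i$, and it is the only invariant with
$v_i(J(C,h))=e_r(C)w_i(h)$.
\item[(b)] Let $r=0$ and let $n$ be odd. Every invariant of $G^0_n$ with values
in $H^*$ (resp.\ $K^*$) is uniquely of the form $\sum_{i\in I_n}c_iw_i$, with
$c_i$ in $H^*(k_0)$ (resp.\ $K^*(k_0)$).
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $n$ odd this is Prop.\ \ref{OddCase}. Let $n$ be even, so that $d$ is 2
or 4. By Thm.\ \ref{Exist} the listed invariants exist, and any
$\alpha\in\Inv(G^r_n)$ has the same coefficients as a unique combination of
them. Suppose that all coefficients of $\alpha$ vanish. Then
$J_0\mapsto\alpha(M_l(J_0))$ is zero by Lemma \ref{Small}, so $\alpha=0$ by the
uniqueness in Prop.\ \ref{Extend}.

(b) An algebra of odd degree with an involution of the first kind is split. So
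the $G^0_n$-torsors are the similarity classes of nondegenerate symmetric
bilinear forms of dimension $n$. These forms are diagonalizable because $n$ is
odd. By Thm.\ \ref{Totaro} and symmetry, an invariant is uniquely
$\sum_{i=0}^nc_iw_i$. By \eqref{Scale}, such a sum is unchanged by scaling
exactly when $c_i=0$ for all odd $i$.
\end{proof}

With Prop.\ \ref{Pairs} we also obtain the following.

\begin{cor}\label{PGO}
If $8\nmid n$, then $\Inv(\mathbf{PGO}_{2n})$ is free on $\disc$ and the basis
of $\Inv(G^2_n)$ given in Thm.\ \ref{Main}.
\end{cor}

\begin{remark}
Two questions are left open for $8\mid n$, and by Prop.\ \ref{Extend} both
reduce to the case where $n$ is a power of 2. The first is whether $v_{2^j-1}$
exists for $G^r_{2^j}$ when $j\geq3$. If it does, Prop.\ \ref{Transfer} removes
the exception from Thm.\ \ref{Exist}(b). The second is whether a nonzero
invariant can vanish on all reduced algebras. By Prop.\ \ref{Kernel} this is a
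question about algebras without involution. For $r=2$ its first case concerns
algebras of degree 16 and exponent 2.
\end{remark}

\section{Essential dimension}

The invariant $v_{n-1}$ shows that the values of the essential dimension found
in \cite{Ma08} persist in characteristic 2. Lower bounds for adjoint groups in
this characteristic were obtained earlier, by a different method, by Babic and
Chernousov \cite{BC15}.

\begin{prop}
Let $r\geq1$ and let $n\geq3$ be odd. Then $\ed(G^r_n;2)=r+n-1$ and
$\ed(\mathbf{PGSp}_{2n})=n+1$.
\end{prop}

\begin{proof}
The algebra $J(C,\la1,\gamma_2,\dots,\gamma_n\ra)$ is defined by $r+n-1$
parameters. Every torsor takes this form after an extension of odd degree, and
for $r=2$ no extension is needed, since the index is a power of 2 dividing
$2n$. This gives the upper bounds.

For the lower bounds we may take $k_0$ algebraically closed. Choose $J$ with
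$v_{n-1}(J)\neq0$. This class has degree $r+n-1$ and survives extensions of odd
degree. A field of transcendence degree $m<r+n-1$ over $k_0$ is $C_m$, so its
$(r+n-1)$-fold Pfister forms are isotropic and its group $H^{r+n-1}$ is zero.
Hence $J$ cannot be defined over such a field, even after an extension of odd
degree.
\end{proof}

\end{document}
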